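\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Goldstein--Taylor model with arbitrarily fast relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the Goldstein--Taylor model on a circle can relax when its jump rate depends on the position. We show that the spectral gap and the exponential decay rate can be made arbitrarily large, even with smooth positive jump rates. This disproves a theorem of Dietert and Evans, according to which a constant rate is optimal. For the Diaconis--Holmes--Neal chain, a lattice counterpart of the model, we prove that the best constant flip probability is a strict local optimum among all site-dependent ones, as suggested by Gade and Overton. We close with two questions that remain open.
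\end{abstract}

\maketitle

\section{Introduction}

We consider the Goldstein--Taylor system
\begin{equation}\label{GT}
\left\{
\begin{aligned}
\partial_t f_+ + \partial_x f_+ &= \frac{\sigma(x)}2\,(f_- - f_+),\\
\partial_t f_- - \partial_x f_- &= \frac{\sigma(x)}2\,(f_+ - f_-),
\end{aligned}
\right.
\qquad x\in\T:=\R/L\Z,\quad t>0,
\end{equation}
with a non-negative jump rate $\sigma\in L^\infty(\T)$. It describes a particle that moves with unit speed and reverses its direction at rate $\sigma/2$, \emph{cf.}~\cite{Kac}. It is a standard test case for hypocoercivity and for non-reversible sampling. For a given $\sigma$, the speed of convergence to equilibrium was studied in \cite{BS,AESW}.

Dietert and Evans \cite[Question~1]{DE} asked whether a combination of regions with large and small jump rates can speed up this convergence, and which $\sigma$ gives the largest spectral gap. Constant rates cannot achieve much. For $L=2\pi$ and constant $\sigma$, the gap is $\sigma/2$ if $\sigma\le2$ and $\sigma/2-\sqrt{\sigma^2/4-1}$ otherwise, so its maximum is $1$. The answer stated in \cite[Thm.~3]{DE} is that no non-negative $\sigma\in L^\infty(\T)$ gives a gap larger than $1$. This is contrasted there with the string with fixed ends, for which Castro and Cox \cite{CC} obtained arbitrarily fast decay from the dampings $1/(x+\eps)$, $\eps\to0$. In the limiting case $1/x$, the Dirichlet problem has no spectrum at all, \emph{cf.}~\cite{CC,FHS}.

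We show that the answer in \cite{DE} is incorrect, and that the supremum of the gap is infinite. The rates that we use are the Castro--Cox profiles wrapped around the circle,
\begin{equation}\label{sigma.eps}
\sigma_\eps(x):=\frac{2}{x+\eps},\qquad 0\le x<L,\quad \eps>0.
\end{equation}
Informally, the large mass of $\sigma_\eps$ near $x=0$ reflects almost every particle, and so supplies the boundary that the circle lacks. The proof rests on an exact formula: the eigenvalues are the zeros of the Laplace transform of an elementary function, \emph{cf.}~Theorem~\ref{thm:spectrum}. It follows that the decay rate is at least $(2L)^{-1}\log\log(L/\eps)-\BigO(1)$, and that smooth rates also give arbitrarily fast decay, \emph{cf.}~Theorem~\ref{thm:decay}.

The analogous optimization problem for the Markov chain of Diaconis, Holmes and Neal \cite{DHN} was posed by Gade and Overton \cite{GO}. They found the best constant flip probability and argued, by nonsmooth analysis, that additional parameters bring no improvement, at least locally. To our knowledge, this has not been proved for the full $n$-parameter family. A first order argument cannot suffice, since the characteristic polynomial is stationary in $\lfloor n/2\rfloor$ of the directions. We prove strict local optimality for every $n\ge3$ by a second order analysis, \emph{cf.}~Theorem~\ref{thm:DHN}.

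\section{Spectrum and decay rate on the circle}\label{sec:circle}

System \eqref{GT} defines a contraction semigroup in $L^2(\T)^2$ and preserves the total mass. We denote by $G_\sigma$ its generator in the invariant subspace
\[
\cH:=\Big\{(f_+,f_-)\in L^2(\T)^2 \,:\, \int_\T (f_++f_-)\,\dd x=0\Big\}.
\]
The domain of $G_\sigma$ is $\cH\cap W^{1,2}(\T)^2$, so its spectrum consists of isolated eigenvalues. The spectral gap and the decay rate are
\[
\gap(\sigma):=\inf\{-\Re\la \,:\, \la\in\operatorname{spec}G_\sigma\},
\qquad
\omega(\sigma):=\sup_{t>0}\Big(-\frac1t\log\|e^{tG_\sigma}\|\Big).
\]
Thus $-\omega(\sigma)$ is the growth bound of the semigroup. We write $a:=\sigma/2$, and $\bar a$ for the mean value of $a$.

The following facts are essentially known, \emph{cf.}~\cite{BS} and \cite[Prop.~4]{DE}. We include proofs so that our argument is independent of \cite{DE}.

\begin{proposition}\label{prop:basic}
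Let $0\le\sigma\in L^\infty(\T)$ with $\bar a>0$. Then
\begin{enumerate}[\upshape (i)]
\item\label{b.i} $0$ is not an eigenvalue of $G_\sigma$, and $\la\ne0$ is an eigenvalue if and only if
\begin{equation}\label{pencil}
j''=(\la^2+2\la a)\,j
\end{equation}
has a non-zero solution $j\in W^{2,2}(\T)$,
\item\label{b.ii} $\omega(\sigma)=\min\{\gap(\sigma),\bar a\}$,
\item\label{b.iii} if $0\le\sigma_k\le M$ and $\sigma_k\to\sigma$ in $L^2(\T)$, then $\liminf_k\omega(\sigma_k)\ge\omega(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{b.i} In terms of $\rho=f_++f_-$ and $j=f_+-f_-$, the eigenvalue equation is
\[
\la\rho+j'=0,\qquad \rho'+(\la+2a)j=0.
\]
If $\la=0$, then $j$ is constant. Integrating the second equation over $\T$ gives $j=0$, so $\rho$ is constant, and hence zero. If $\la\neq0$, then $\rho=-j'/\la$ has mean zero automatically, and the system is equivalent to \eqref{pencil}.

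\ref{b.ii} In $L^2(\T)^2$, split the generator into the bounded operator $Kf:=(af_-,af_+)$ and the generator of
\[
(S(t)f)_\pm(x):=\exp\Big(-\int_0^ta(x\mp s)\,\dd s\Big)f_\pm(x\mp t).
\]
The first correction in the Dyson--Phillips series is
\[
\Big(\int_0^tS(t-s)KS(s)f\,\dd s\Big)_\pm(x)=\int_0^t b_\pm(t,s,x)\,f_\mp(x\mp t\pm2s)\,\dd s,
\]
with bounded $b_\pm$. This is an integral operator on $\T$ with a bounded kernel, so it is compact. Each later term is a strong integral of a bounded, strongly continuous family of compact operators, and so is compact too \cite[Thm.~C.7]{EN}. The series converges in norm, and $S(L)=e^{-\bar aL}I$. Hence $e^{LG_\sigma}-e^{-\bar aL}I$ is compact in $\cH$, and the essential growth bound is $-\bar a$. The claim follows because the growth bound is the maximum of the essential growth bound and the spectral bound \cite[Cor.~IV.2.11]{EN}.

\ref{b.iii} Let $a_k:=\sigma_k/2$, $f(t):=e^{tG_\sigma}f^0$ and $w(t):=e^{tG_{\sigma_k}}f^0-f(t)$. Integration along characteristics gives
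\[
w_\pm(t,x)=\int_0^t\big[a_k(w_\mp-w_\pm)+(a_k-a)(f_\mp-f_\pm)\big]\big(s,x\mp(t-s)\big)\,\dd s.
\]
We apply the Cauchy--Schwarz inequality in $s$ to the second term, and obtain
\[
\|w(t)\|\le M\int_0^t\|w(s)\|\,\dd s+\sqrt{t(1+t/L)}\;\|\sigma_k-\sigma\|_{L^2}\|f^0\|.
\]
By Gronwall's lemma, $e^{tG_{\sigma_k}}\to e^{tG_\sigma}$ in operator norm for each $t$. The claim now follows from the definition of $\omega$ as a supremum.
\end{proof}

For the rates \eqref{sigma.eps}, equation \eqref{pencil} has the solution $(x+\eps)e^{\la(x+\eps)}$ on $(0,L)$, as in the Dirichlet problems of \cite{CC,FHS}. This allows us to solve the periodic problem explicitly.

\begin{theorem}\label{thm:spectrum}
Let $\sigma_\eps$ be as in \eqref{sigma.eps}, let $\eta:=\eps/L$ and let
\begin{equation}\label{F.def}
F(z):=\int_0^1e^{-zx}\Big(\frac1{x+\eta}+\sgn\big(\tfrac12-x\big)\Big)\,\dd x,\qquad z\in\C.
\end{equation}
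Then
\begin{enumerate}[\upshape (i)]
\item\label{s.i} $\la\ne0$ is an eigenvalue of $G_{\sigma_\eps}$ if and only if $F(2L\la)=0$,
\item\label{s.ii} if $w\ge0$ and $\log(1/\eta)\ge1+24e^{w}$, then $F(z)\neq0$ for $\Re z\ge-w$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{s.i} The monodromy matrix of \eqref{pencil}, which maps $(j,j')(0)$ to $(j,j')(L)$, has determinant one. So a periodic solution exists if and only if its trace $\Delta(\la)$ equals $2$.

We use the variable $y=x+\eps\in[\eps,Y]$, where $Y:=L+\eps$, and set
\[
\phi(y):=ye^{\la y},\qquad m(y):=\frac{\phi'(y)}{\phi(y)}=\la+\frac1y.
\]
We have $m'+m^2=\la^2+2\la/y$. Hence, for every solution $j$, the function $g:=j'-mj$ satisfies $g'=-mg$. Thus $g\phi$ is constant and $(j/\phi)'=g/\phi$, which gives
\[
j(Y)=\ell\,j(\eps)+b\,g(\eps),\qquad g(Y)=\ell^{-1}g(\eps),
\]
where
\[
\ell:=\frac Y\eps\,e^{\la L},\qquad b:=\eps Ye^{\la(\eps+Y)}\int_\eps^Y\frac{e^{-2\la y}}{y^2}\,\dd y .
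\]
In the variables $(j,j')$, the diagonal entries of the monodromy matrix are therefore $\ell-m(\eps)b$ and $\ell^{-1}+m(Y)b$. Since $m(\eps)-m(Y)=L/(\eps Y)$,
\[
\Delta(\la)=\frac Y\eps\,e^{\la L}+\frac\eps Y\,e^{-\la L}-Le^{\la(\eps+Y)}\int_\eps^Y\frac{e^{-2\la y}}{y^2}\,\dd y .
\]
We integrate by parts once. The boundary terms are $-(L/\eps)e^{\la L}+(L/Y)e^{-\la L}$, and so
\begin{equation}\label{Delta}
\Delta(\la)=2\cosh(\la L)+2\la L\,e^{\la L}\int_0^L\frac{e^{-2\la x}}{x+\eps}\,\dd x.
\end{equation}
Finally,
\[
2\cosh(\la L)-2=e^{\la L}(1-e^{-\la L})^2=2\la e^{\la L}\int_0^Le^{-2\la x}\sgn\big(\tfrac L2-x\big)\,\dd x .
\]
Rescaling $x$, we arrive at $\Delta(\la)-2=2\la Le^{\la L}F(2L\la)$.

\ref{s.ii} Let $\Re z\ge -w$, $v:=w+1$ and $\zeta:=z+v$, so that $\Re\zeta\ge1$. We write $F(z)=\Phi(\zeta)+R(\zeta)$ with
\[
\Phi(\zeta):=\int_0^\infty\frac{e^{-\zeta x}}{x+\eta}\,\dd x,\qquad
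R(\zeta):=\int_0^\infty e^{-\zeta x}\big(k_1(x)+k_2(x)\big)\,\dd x,
\]
where
\[
k_1(x):=\frac{e^{vx}\mathbf 1_{(0,1)}(x)-1}{x+\eta},\qquad
k_2(x):=e^{vx}\sgn\big(\tfrac12-x\big)\mathbf 1_{(0,1)}(x).
\]
Extend $k_1$ and $k_2$ by zero to $x\le0$. On $(0,1)$, the function $k_1$ is the product of the positive increasing functions $(e^{vx}-1)/x$ and $x/(x+\eta)$. So it rises from $0$ to $(e^v-1)/(1+\eta)$, jumps to $-1/(1+\eta)$, and then rises to $0$. Its total variation on $\R$ is $2e^v/(1+\eta)$. The total variation of $k_2$ is $2e^{v/2}+2e^v$. Integration by parts yields
\begin{equation}\label{R.est}
|\zeta R(\zeta)|\le6e^{v}.
\end{equation}

On the other hand, inserting $(x+\eta)^{-1}=\int_0^\infty e^{-t(x+\eta)}\,\dd t$ gives
\[
\Phi(\zeta)=\int_0^\infty\frac{e^{-\eta t}}{t+\zeta}\,\dd t.
\]
All values of this integrand lie in one closed quadrant, so $|\Phi(\zeta)|$ is at least $2^{-1/2}$ times the integral of its modulus. Moreover, $|\zeta|/|t+\zeta|\ge1/(t+1)$ because $|\zeta|\ge1$. Hence
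\begin{equation}\label{Phi.est}
\sqrt2\,|\zeta\Phi(\zeta)|\ge\int_0^\infty\frac{e^{-\eta t}}{t+1}\,\dd t
=e^\eta\int_\eta^\infty\frac{e^{-s}}s\,\dd s
\ge\int_\eta^1\frac{1-s}{s}\,\dd s\ge\log\frac1\eta-1 .
\end{equation}
Since $6\sqrt2\,e<24$, the estimates \eqref{R.est} and \eqref{Phi.est} give $|\Phi(\zeta)|>|R(\zeta)|$.
\end{proof}

We can now answer the question of \cite{DE}.

\begin{theorem}\label{thm:decay}
For every $L>0$ the following hold:
\begin{enumerate}[\upshape (i)]
\item\label{d.i} if $\log(L/\eps)\ge25$, then
\begin{equation}\label{main.est}
\gap(\sigma_\eps)\ge\omega(\sigma_\eps)\ge\frac1{2L}\log\frac{\log(L/\eps)-1}{24},
\end{equation}
\item\label{d.ii} for every $\kappa>0$ there are a strictly positive trigonometric polynomial $\sigma$ and a constant $C$ such that
\[
\|e^{tG_\sigma}\|\le Ce^{-\kappa t},\qquad t\ge0.
\]
\end{enumerate}
In particular, the spectral gap is unbounded and no jump rate maximizes it.
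\end{theorem}

\begin{proof}
\ref{d.i} Choose $w\ge0$ with $\log(L/\eps)=1+24e^w$. By Theorem~\ref{thm:spectrum} and Proposition~\ref{prop:basic}\,\ref{b.i}, we have $\gap(\sigma_\eps)\ge w/(2L)$. Also $\bar a=L^{-1}\log(1+L/\eps)>w/(2L)$. So \eqref{main.est} follows from Proposition~\ref{prop:basic}\,\ref{b.ii}.

\ref{d.ii} Fix $\eps$ with $\omega(\sigma_\eps)>\kappa$. The Fej\'er means of $\sigma_\eps$ take values in $[2/(L+\eps),2/\eps]$ and converge to $\sigma_\eps$ in $L^2(\T)$. By Proposition~\ref{prop:basic}\,\ref{b.iii}, all but finitely many of them have a decay rate larger than $\kappa$.
\end{proof}

If $u_{tt}+\sigma u_t=u_{xx}$ on $\T$, then $f_\pm=(-u_x\pm u_t)/2$ solves \eqref{GT} in $\cH$. Hence the energy of damped waves on a circle can also be made to decay at any prescribed exponential rate.

\section{Local optimality for the Diaconis--Holmes--Neal chain}\label{sec:DHN}

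Let $n\ge3$ and $\Z_{2n}:=\Z/2n\Z$. We call a function on $\Z_{2n}$ even or odd according to its parity under the reflection $x\mapsto1-x$. For an even function $p:\Z_{2n}\to[0,1]$, let $P_p$ be the transition matrix with non-zero entries
\[
P_p(x,x+1)=1-p(x+1),\qquad P_p(x,-x)=p(x+1).
\]
We identify the states $x$ and $1-x$, for $1\le x\le n$, with the site $x$ of a path together with one of two directions. The chain then takes a step along the path, turning at the ends, and reverses its direction with probability $p$.

The sampler of \cite{DHN} is the case $p\equiv1/n$. Its non-zero entries form $n$ disjoint $2\times2$ blocks, so the $P_p$ are exactly the doubly stochastic matrices supported on the same entries.

Let $\varrho(p)$ be the largest modulus of an eigenvalue of $P_p$ after one copy of the eigenvalue $1$ has been removed. Among constant $p$, the minimum of $\varrho$ is attained at $p_*$ and equals $r$, where
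\begin{equation}\label{p.star}
p_*:=\frac{\sin(\pi/n)}{1+\sin(\pi/n)},\qquad r:=\sqrt{1-2p_*}=\frac{\cos(\pi/n)}{1+\sin(\pi/n)},
\end{equation}
\emph{cf.}~\cite{GO}.

\begin{theorem}\label{thm:DHN}
For every $n\ge3$, the constant function $p_*$ is a strict local minimizer of $\varrho$. That is, $\varrho(p_*)=r$, and $\varrho(p)>r$ for all even $p\ne p_*$ sufficiently close to $p_*$.
\end{theorem}

\subsection{Auxiliary results and the proof of Theorem~\ref{thm:DHN}}

Let $(Uu)(x):=u(x-1)$ and $M:=(U+U^{-1})/2$. Let $A$ and $B$ be the restrictions of $M$ to even and to odd functions, and put $\beta_k:=\cos(k\pi/n)$. Then $A$ has the eigenvalues $\beta_0,\dots,\beta_{n-1}$ and $B$ has the eigenvalues $\beta_1,\dots,\beta_n$. The normalized eigenfunctions $c_k$ and $e_k$ are, respectively, multiples of
\[
\cos\big(k\pi(x-\tfrac12)/n\big)\quad\text{and}\quad\sin\big(k\pi(x-\tfrac12)/n\big).
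\]
We first reduce the spectral problem to a symmetric quadratic pencil, the lattice analogue of \eqref{pencil}. A pencil of the same form appears in Young's theory of over-relaxation \cite{Young}.

\begin{lemma}\label{lem:pencil}
Let $p<1$, and let $Q$ be the multiplication by $1/(2-2p)$ on odd functions. Then, with a constant $c\ne0$,
\[
(\zeta+1)\det(\zeta-P_p)=c\,(\zeta-1)\det T(\zeta),\qquad T(\zeta):=(\zeta^2-1)Q+1-\zeta B.
\]
\end{lemma}

\begin{proof}
The transpose of $P_p$ is $DU$, where $D$ is the identity on even functions and the multiplication by $C:=1-2p$ on odd ones. The operator $N:=(U-U^{-1})/2$ exchanges the parities, commutes with $M$ and satisfies $N^2=M^2-1$. Up to a sign, $\det(\zeta-P_p)$ is the determinant of
\[
\zeta U^{-1}-D=\begin{pmatrix}\zeta A-1&-\zeta N\\-\zeta N&\zeta B-C\end{pmatrix}.
\]
For $|\zeta|<1$, the Schur complement of the upper left block is
\[
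\zeta B-C-\zeta^2(B^2-1)(\zeta B-1)^{-1}
=\big(\zeta^2+C-\zeta(1+C)B\big)(\zeta B-1)^{-1}.
\]
The first factor on the right equals $Q^{-1}T(\zeta)$. It remains to note that $\det(\zeta A-1)/\det(\zeta B-1)=-(\zeta-1)/(\zeta+1)$.
\end{proof}

For $p=p_*$, we have $Q=q:=1/(1+r^2)$ and $\beta_1=2qr$. The matrix $T$ is then diagonal in the basis $(e_k)$, with entries
\[
T_k(\zeta):=q(\zeta^2+r^2)-\beta_k\zeta .
\]
Here $T_1=q(\zeta-r)^2$, $T_{n-1}=q(\zeta+r)^2$ and $T_n=q(\zeta+1)(\zeta+r^2)$. For $2\le k\le n-2$, the roots of $T_k$ are non-real and have modulus $r$. In particular, $\varrho(p_*)=r$.

For $p$ near $p_*$, write $Q=q+H$, where $H$ is an even function with mean value $\bar h$, and let $\delta:=\max|H|$. All implied constants below depend only on $n$. For $1\le k\le n-1$, we set
\[
H_{kl}:=\langle He_k,e_l\rangle,\qquad h_k:=H_{kk},\qquad
\gamma_k:=\sum_{l\ne k}\frac{H_{kl}^2}{\beta_k-\beta_l}.
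\]
Since $e_k^2+e_{n-k}^2=1/n$, we have
\begin{equation}\label{h.sum}
h_k+h_{n-k}=2\bar h.
\end{equation}

At a root $\zeta_k$ of $T_k$, we have $T_l(\zeta_k)=\zeta_k(\beta_k-\beta_l)\ne0$ for $l\ne k$. So, in a small fixed disc about $\zeta_k$ and for small $\delta$, the zeros of $\det T$ are those of the scalar Schur complement
\begin{equation}\label{t.k}
t_k(\zeta)=T_k(\zeta)+(\zeta^2-1)h_k-(\zeta^2-1)^2\sum_{l\ne k}\frac{H_{kl}^2}{T_l(\zeta)}+\BigO(\delta^3).
\end{equation}
The remainder is holomorphic and its bound is uniform in the disc, so \eqref{t.k} may be differentiated. By Lemma~\ref{lem:pencil}, if $\varrho(p)\le r$, then all these zeros have modulus at most $r$. We exploit this first at the two double roots.

\begin{lemma}\label{lem:double}
Let $\delta$ be small and $\varrho(p)\le r$. For $k\in\{1,n-1\}$, put
\[
g_k:=\frac{1-r^2}{r\beta_1}\,\beta_k\gamma_k,\qquad \theta:=\frac{1+3r^2}{2r^2}>1.
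\]
Then $h_k=\BigO(\delta^2)$, and
\begin{equation}\label{two.ineq}
h_k+g_k\le\BigO(\delta^3),\qquad h_k+\theta g_k\ge-\BigO(\delta^3).
\end{equation}
Moreover, $\bar h\le-\kappa\delta^2$ with a constant $\kappa>0$ that depends only on $n$.
\end{lemma}

\begin{proof}
Let $k=1$. Since $T_l(\zeta)=q(\zeta-r)^2+\zeta(\beta_1-\beta_l)$, formula \eqref{t.k} gives
\begin{equation}\label{t.values}
t_1(r)=-(1-r^2)(h_1+g_1)+\BigO(\delta^3),\qquad
t_1'(r)=2r(h_1+\theta g_1)+\BigO(\delta^3).
\end{equation}
By Rouch\'e's theorem, $t_1$ has two zeros $\zeta',\zeta''$ in the disc. They are real or complex conjugate. The argument principle shows that $\zeta'+\zeta''=2r+\BigO(\delta)$ and $\zeta'\zeta''=r^2+\BigO(\delta)$. Hence
\[
t_1(\zeta)=u(\zeta)(\zeta-\zeta')(\zeta-\zeta''),
\]
where $u$ is holomorphic and real on the real axis. We have $u=q+\BigO(\delta)$ on the boundary of the disc, and therefore also inside it.

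As $|\zeta'|,|\zeta''|\le r$, both $(r-\zeta')(r-\zeta'')$ and $2r-\zeta'-\zeta''$ are non-negative. Thus
\begin{equation}\label{t.signs}
t_1(r)\ge0,\qquad t_1'(r)\ge-\BigO(\delta)\,t_1(r).
\end{equation}
A priori, $t_1(r)=\BigO(\delta)$ and $g_1=\BigO(\delta^2)$. So \eqref{t.values} and \eqref{t.signs} bound $h_1$ from both sides by $\BigO(\delta^2)$. Then $t_1(r)=\BigO(\delta^2)$, and the same relations yield \eqref{two.ineq}. The case $k=n-1$ follows on replacing $\zeta$ by $-\zeta$ and $B$ by $-B$, which changes the sign of $\gamma_k$.

Subtracting the inequalities in \eqref{two.ineq}, we get $g_k\ge-\BigO(\delta^3)$. In particular, $h_{n-1}\le\BigO(\delta^3)$. For $k=1$ we have more, because $0<\beta_1-\beta_l\le2$ for $l\ne1$ and $e_1$ vanishes nowhere:
\[
\gamma_1\ge\tfrac12\big(\|He_1\|^2-h_1^2\big)\ge\tfrac12\,\delta^2\min e_1^2-\BigO(\delta^4).
\]
So the first inequality in \eqref{two.ineq} bounds $h_1$ from above by a negative multiple of $\delta^2$. The last claim follows from \eqref{h.sum}.
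\end{proof}

The simple roots give inequalities in the opposite direction.

\begin{lemma}\label{lem:simple}
Let $\delta$ be small and $\varrho(p)\le r$. There are constants $\kappa_k=\kappa_{n-k}>0$, depending only on $n$, such that
\begin{equation}\label{lower}
h_k=\BigO(\delta^2),\qquad h_k+\kappa_k\beta_k\gamma_k\ge-\BigO(\delta^3),\qquad 1\le k\le n-1.
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\{1,n-1\}$ this is contained in Lemma~\ref{lem:double}. Otherwise, let $\zeta_k$ be a root of $T_k$. Then $T_k'(\zeta_k)=2\ii q\Im\zeta_k\neq0$ and $\Re\zeta_k=\beta_k/(2q)$. By \eqref{t.k}, the function $t_k$ has a zero $\tilde\zeta_k$ with
\[
\frac{\tilde\zeta_k-\zeta_k}{\zeta_k}=-\frac{s\,h_k-s^2\gamma_k}{2\ii q\Im\zeta_k}+\BigO(\delta|h_k|+\delta^3),\qquad s:=\zeta_k-\frac1{\zeta_k}.
\]
We have $\Im s=(1+r^{-2})\Im\zeta_k$ and $\Re s=(1-r^{-2})\Re\zeta_k$. Taking real parts, we obtain
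\[
\log\frac{|\tilde\zeta_k|}{r}=-\frac{1+r^{-2}}{2q}\big(h_k+\kappa_k\beta_k\gamma_k\big)+\BigO(\delta|h_k|+\delta^3),
\qquad \kappa_k:=\frac{r^{-2}-1}{q}.
\]
The left-hand side is non-positive, so $h_k\ge-\BigO(\delta^2)$. The same holds for $h_{n-k}$. Since $2\bar h=h_1+h_{n-1}=\BigO(\delta^2)$, identity \eqref{h.sum} gives $h_k=\BigO(\delta^2)$, and \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DHN}]
Suppose that $\varrho(p)\le r$ and that $\delta>0$ is small. Let $k:=\lfloor n/2\rfloor$. Adding the inequalities \eqref{lower} for $k$ and $n-k$, and using \eqref{h.sum}, we get
\begin{equation}\label{final}
2\bar h+\kappa_k\beta_k(\gamma_k-\gamma_{n-k})\ge-\BigO(\delta^3).
\end{equation}
We shall show that
\begin{equation}\label{goal}
\beta_k(\gamma_k-\gamma_{n-k})\le\BigO(\delta^4).
\end{equation}
Then \eqref{final} contradicts the bound $\bar h\le-\kappa\delta^2$ of Lemma~\ref{lem:double}, and the theorem follows.

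If $n$ is even, then $\beta_k=0$ and \eqref{goal} is trivial. So let $n=2k+1$, in which case $\beta_k>0$. Multiplication by $(-1)^x$ commutes with $H$ and maps $e_{n-l}$ to $\pm c_l$. Hence
\[
-\gamma_{n-k}=\sum_{0\le l\le n-1,\ l\ne k}\frac{\langle Hc_k,c_l\rangle^2}{\beta_k-\beta_l}.
\]
Let $R_k$ be the operator that equals $(\beta_k-M)^{-1}$ on the orthogonal complement of $\operatorname{span}\{e_k,c_k\}$ and vanishes on this span. Then $\gamma_k-\gamma_{n-k}$ is the trace of the compression of $HR_kH$ to the span. Computing this trace in the basis of exponentials, we find
\[
\gamma_k-\gamma_{n-k}=2\sum_{m\in\Z_{2n}\setminus\{0,-2k\}}\frac{|\hat H_m|^2}{\beta_k-\beta_{k+m}},\qquad
\hat H_m:=\frac1{2n}\sum_{x}H(x)e^{-\ii m\pi x/n}.
\]
As $H$ is real and even, we have $|\hat H_{-m}|=|\hat H_m|$, $\hat H_n=0$ and $|\hat H_{2k}|=|h_k-\bar h|$. The last quantity is $\BigO(\delta^2)$ by Lemma~\ref{lem:simple}, so the term $m=2k$ is $\BigO(\delta^4)$. The remaining terms come in pairs $\pm m$ with $1\le m\le 2k-1$, and for these
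\[
\frac1{\beta_k-\beta_{k+m}}+\frac1{\beta_k-\beta_{k-m}}
=\frac{\beta_k}{\sin^2\frac{m\pi}{2n}-\sin^2\frac{k\pi}{n}}<0.
\]
This proves \eqref{goal}.
\end{proof}

\section{Concluding remarks and open questions}

For jump rates of large mass, the approach of \cite{DE} relies on the second eigenvalue of a periodic Schr\"odinger operator and on translation symmetry. That idea does give the optimality of the constant rate under an extra assumption.

\begin{proposition}
Let $L=2\pi$, $0\le\sigma\in L^\infty(\T)$ and $\int_\T\sigma(x)e^{\ii x}\,\dd x=0$. Then $\omega(\sigma)\le1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:basic}\,\ref{b.ii}, we may assume that $\bar a>1$. Choose $x_0$ such that $\int_\T\sigma(x)\cos^2(x-x_0)\,\dd x\ge2\pi\bar a$. The quadratic form
\[
\int_\T\big(|j'|^2+|j|^2-\sigma|j|^2\big)\,\dd x
\]
is negative at $1$ and at $\cos(x-x_0)$. By the assumption on $\sigma$, these two functions are orthogonal with respect to the form. So the second eigenvalue of $-\partial_x^2+s^2-s\sigma$ is negative for $s=1$, while it equals $1$ for $s=0$. It therefore vanishes for some $s\in(0,1)$, and $-s$ is an eigenvalue of $G_\sigma$ by Proposition~\ref{prop:basic}\,\ref{b.i}.
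\end{proof}

Without the assumption, the two test functions are coupled through the first Fourier coefficient of $\sigma$. For $\sigma_\eps$, whose mass concentrates at one point, this coefficient is asymptotically as large as the mean.

The estimate \eqref{main.est} beats the best constant rate only for extremely small $\eps$, namely when $\log(L/\eps)>1+24e^{4\pi}$. We have made no attempt to find a counterexample of moderate size. The first question concerns the true cost of fast relaxation. Let $\Omega(m)$ be the supremum of $\omega(\sigma)$ over all $\sigma$ with $\int_\T\sigma\,\dd x\le m$. Theorem~\ref{thm:decay} and Proposition~\ref{prop:basic} give
\[
\frac{\log m}{2L}-\BigO(1)\le\Omega(m)\le\frac m{2L},\qquad m\to\infty.
\]
What is the order of growth of $\Omega$?

The second question is whether $p_*$ is also a global minimizer of $\varrho$. Theorem~\ref{thm:DHN} does not decide this. The continuous analogue is to ask whether a constant rate is optimal among the rates that are symmetric under a reflection of the circle, a class that excludes $\sigma_\eps$.

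\end{document}
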